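\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The least order of growth in the Gunning--Narasimhan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F30, 32E10, 32U05; 14H15}
\keywords{Riemann surface, noncritical function, order of growth}

\begin{abstract}
Every once-punctured compact Riemann surface of genus $g\ge1$ carries a holomorphic function without critical points whose order at the puncture is $6g-1$. On a dense Zariski open subset of the moduli space the order $3g$ is attained, and on a very general surface no smaller order is possible.
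\end{abstract}
\maketitle

\section{The statement}

Throughout, $X$ is a compact Riemann surface of genus $g\ge1$, $x_0$ is a point of $X$, $R=X\setminus\{x_0\}$, and $z$ is a local coordinate centered at $x_0$. The \emph{order} of a holomorphic function $f$ on $R$ is the infimum of the $\mu>0$ for which $f=O(\exp|z|^{-\mu})$ at $x_0$. The order of a 1-form is that of its coefficient. We write $L(n)$ for the space of holomorphic functions on $R$ with a pole of order at most $n$ at $x_0$. Critical points and critical values always refer to functions on $R$, and a function without critical points is called \emph{noncritical}.

Gunning and Narasimhan \cite{GN} showed that noncritical functions exist on all open Riemann surfaces. Forstneri\v c and Ohsawa \cite{FO} showed that on $R$ such a function can be chosen of finite order, but never meromorphic at $x_0$. By Hadamard's theorem, a noncritical function of finite order therefore satisfies
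\begin{equation}\label{eq:local}
 df=z^k e^{q(z)}\,dz \quad\text{near } x_0,
\end{equation}
where $k\in\Z$ and $q$ has a pole. The order of $f$ is the order of this pole, a positive integer.

The proof in \cite{FO} rests on Mergelyan approximation and gives no bound on the order. Functions satisfying \eqref{eq:local} go back to Nevanlinna \cite{Nev} in genus zero. In higher genus, Biswas and P\'erez-Marco \cite{BPM} obtain them by uniformizing log-Riemann surfaces of finite type, but there the conformal structure cannot be prescribed. We know of no earlier bound on the order in terms of $g$. We prove the following.

\begin{theorem}\label{T1}
Let $X$ be a compact Riemann surface of genus $g\ge1$, let $x_0\in X$, and let $R=X\setminus\{x_0\}$.
\begin{itemize}
\item[(a)] For every integer $n\ge 6g-1$ there is a noncritical holomorphic function of order $n$ on $R$.
\item[(b)] The same is true for every integer $n\ge 3g$, provided that
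\begin{equation}\tag{$*$}
\text{each nonconstant $h\in L(3g)$ has at least $3g$ distinct critical values.}
\end{equation}
Condition $(*)$ holds on a dense Zariski open subset of the moduli space $\cM_{g,1}$.
\item[(c)] If $g=1$, there is always a noncritical function of order $3$ on $R$.
\end{itemize}
\end{theorem}

The number $3g$ cannot be lowered.

\begin{proposition}\label{P:lower}
The pairs $(X,x_0)$ which admit a noncritical function of order less than $3g$ lie in a countable union of locally closed analytic subsets of $\cM_{g,1}$ of positive codimension.
\end{proposition}

Thus, for very general $(X,x_0)$, the finite orders of noncritical functions are exactly $3g,3g+1,\dots$. We have not been able to reach the order $3g$ when $g\ge2$ and $(*)$ fails; see Section~\ref{S:end}.

In the proofs we replace $\cM_{g,1}$ by the moduli space $\cM$ of pointed curves with a symplectic level $3$ structure. This is a smooth irreducible quasi-projective variety of dimension $3g-2$ which carries a universal family.

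\begin{proof}[Proof of Proposition \ref{P:lower}]
Fix $n$ with $1\le n<3g$. Over a small ball in $\cM$, choose a coordinate $z$ along the marked section. Choose also a holomorphic family of meromorphic 1-forms $\theta_b$ with simple zeros and with a double pole at $x_0$ as the only pole.

If $f$ is noncritical of order $n$ on the surface with modulus $b$, then $\eta=d\log(df/\theta_b)$ has simple poles with residue $-1$ at the zeros of $\theta_b$, a pole of order $n+1$ at $x_0$, and no other poles. Forms with these properties fill an open subset of a holomorphic affine bundle over the ball. One recovers $f$ from $\eta$ by two integrations, and single-valuedness at each of them is an analytic condition. Hence the pairs $(b,f)$ form a complex space. It is a countable union of manifolds $Z$ invariant under the maps $f\mapsto c_1f+c_2$, $c_1\neq0$. It suffices to show that $\dim Z\le n$, because then the projection $Z\to\cM$ has rank at most $n-2<3g-2$.

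In each of the $n$ directions at $x_0$ in which the leading term of $q$ is negative, $f$ has a finite limit $w_i$. The $w_i$ are locally holomorphic on $Z$. We claim that $(w_1,\dots,w_n)$ is an immersion.

Denote by a dot the derivative, at fixed $z$, along a tangent vector to $Z$, and suppose that all $\dot w_i$ vanish. Put $y=\dot f/f'$. In a coordinate $\zeta$ with $q=\zeta^{-n}$, every point near $x_0$ is reached from $x_0$ by a radius on which $q<0$, followed by a circular arc on which $\Re q$ increases. Integrating $d\dot f=\dot q\,df$ along this path, we find that $y$ grows at most like a power of $1/|z|$. So $y$ is meromorphic at $x_0$. It satisfies
\[
 y'+(q'+k/z)\,y=\dot q,
\]
where $q'$ has a pole of order $n+1$ and $\dot q$ has a pole of order at most $n$. Therefore $y=O(z)$.

It follows that the holomorphic lift of $\dot b$ along $R$ which annihilates $f$ extends across $x_0$ and is tangent there to the marked section. The Kodaira--Spencer class of $\dot b$ thus vanishes, and $\dot b=0$. Then $\dot f/df$ is a holomorphic vector field on $X$ vanishing at $x_0$. As $g\ge1$, we get $\dot f=0$, which proves the claim.
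\end{proof}

\section{Preliminaries}

As in \cite{GN,FO}, we look for $df$ in the form $e^h\omega$, where $\omega$ has no zeros. The difference is that $h$ must now lie in a space of dimension $2g$, equal to the number of periods, and will be large.

\begin{proposition}\label{P:form}
There is a nowhere vanishing holomorphic 1-form of order at most $2g-1$ on $R$.
\end{proposition}

\begin{proof}
The holomorphic 1-forms on $R$ with a pole of order at most $2g$ at $x_0$ form a space of dimension $3g-1$. The exact ones form the subspace $dL(2g-1)$ of dimension $g-1$. So these forms represent all of $H^1(R;\C)$.

Let $\theta$ be a 1-form as in the preceding proof. By what we have just seen, there is a meromorphic form $\eta$ with simple poles of residue $-1$ at the zeros of $\theta$, a pole of order at most $2g$ at $x_0$, no other poles, and zero integrals over $2g$ loops forming a basis of $H_1(X;\Z)$. The form $\theta\exp\int\eta$ has the required properties.
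\end{proof}

From now on $m=2g$ and $n\ge3g$. We call an $m$-dimensional subspace $W\subset L(n)$ \emph{admissible} if every nonzero $h\in W$ has at least $n$ distinct critical values. For $n=3g$ we have $\dim L(n)=m+1$, and $(*)$ says exactly that a complement of the constants is admissible.

By Hurwitz's theorem, each critical point of a nonconstant limit of holomorphic functions is a limit of critical points. Hence the number of critical values of $h$, and likewise of $\Re h$, cannot increase in a limit.

Let $\cL\to\cM$ be the vector bundle with fibers $L(n)$. Its total space has dimension $m+n-1$. Let $\cG\to\cM$ be the bundle of $m$-dimensional subspaces of the fibers.

\begin{proposition}\label{P:adm}
The triples $(X,x_0,W)$ with $W$ admissible form a nonempty Zariski open, hence connected, subset of $\cG$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\cL$ be the cone of functions with at most $n-1$ critical values, constants included. It is constructible and closed, hence algebraic. By Riemann's existence theorem, a nonconstant element of $\cL$ is determined by its critical values up to finitely many choices. The constants contribute a set of dimension $3g-1\le n-1$. So $\dim\Sigma\le n-1$, and $\Sigma$ has codimension at least $m$.

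The variety of quadruples $(X,x_0,W,[h])$ with $0\ne h\in W$ is a fiber bundle over the projectivization of $\cL$, and has dimension $\dim\cG+m-1$. Those with $h\in\Sigma$ form a closed subvariety of dimension less than $\dim\cG$. Its image in $\cG$ is closed and is the set of inadmissible triples.
\end{proof}

\begin{proposition}\label{P:all}
If $n=6g-1$, then $L(n)$ contains an admissible subspace for every $(X,x_0)$.
\end{proposition}

\begin{proof}
Since $\dim L(n)=n-g+1$, a general $W$ is admissible once we know that each irreducible component $Y$ of the cone $\Sigma\cap L(n)$ has dimension at most $n-3g+1$. We may assume that a general $h\in Y$ is nonconstant. Let $d$ be its pole order, so that $Y\subset L(d)$, and put $r=2g+d-n$. If $r\le0$, then $\dim Y\le\dim L(n-2g)=n-3g+1$.

Suppose that $r>0$. Let $D_v$ be the part of the divisor of $dh$ lying over the critical value $v$. By the Riemann--Hurwitz formula,
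\[
 \sum_v(\deg D_v-1)\ge(2g+d-1)-(n-1)=r.
\]
The ramification pattern is constant on $Y$ near $h$. So for each tangent vector $\xi\in T_hY\subset L(d)$ and each $v$ there is a constant $c_v$ such that $\xi-c_v$ vanishes on the divisor $D_v$.

For some of the $v$, choose subdivisors $D_v'\le D_v$ of degree at least $2$ such that $\sum(\deg D'_v-1)=r$. Their sum $D'$ has degree at most $2r$, and $d-2r=2n-d-4g\ge2g-1$. By Riemann--Roch, the restriction of $L(d)$ to the subscheme $D'$ is surjective. We thus have $r$ independent linear conditions on $\xi$, and $\dim Y\le d-g+1-r=n-3g+1$.
\end{proof}

Let $dd^c=\frac i\pi\partial\bar\partial$, and let $\beta=dd^c\|\cdot\|^2$ on $\C^m$. Following Catlin \cite{Catlin}, one says that a compact set $K\subset\C^m$ has \emph{property} (P) if for every $N$ there is a smooth $\lambda\colon\C^m\to[0,1]$ with $dd^c\lambda\ge N\beta$ at the points of $K$. A compact set of zeros of a smooth nonnegative strictly plurisubharmonic function has property (P): use a large multiple of that function near $K$, and cut it off.

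Let $\chi$ be a real smooth function with compact support, and let $0\le\lambda\le1$. Completing the square in the gradient terms gives
\begin{equation}\label{eq:cut}
 dd^c(\chi^2e^\lambda)\ge\chi^2dd^c\lambda-C_\chi\beta
 \quad\text{wherever } dd^c\lambda\ge0,
\end{equation}
with $C_\chi$ depending only on $\chi$. The next statement is a special case of a result of Sibony \cite{Sibony}; we include the short proof.

\begin{proposition}\label{P:union}
Let $K'\subset K$ be compact. Suppose that $K'$ has property {\rm(P)}, and that each point of $K\setminus K'$ has a compact neighborhood in $K$ with property {\rm(P)}. Then $K$ has property {\rm(P)}. In particular, the property is preserved by finite unions.
\end{proposition}

\begin{proof}
Given $N$, choose $\lambda_0$ with values in $[0,1]$ and with $dd^c\lambda_0\ge N\beta$ on an open set $U\supset K'$. Choose $N_1>0$ with $dd^c\lambda_0\ge-N_1\beta$ on $K$. Cover $K\setminus U$ by finitely many sets $\{\chi_i=1\}$, where $0\le\chi_i\le1$ and $K\cap\operatorname{supp}\chi_i$ has property (P).

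Take $\epsilon>0$ with $\epsilon\sum(C_{\chi_i}+3)\le1$. Then take $\lambda_i$ with values in $[0,1]$ and $dd^c\lambda_i\ge\epsilon^{-1}(N+N_1)\beta$ on $K\cap\operatorname{supp}\chi_i$. By \eqref{eq:cut}, the function $\lambda=\frac12(\lambda_0+\epsilon\sum\chi_i^2e^{\lambda_i})$ has values in $[0,1]$ and satisfies $dd^c\lambda\ge\frac12(N-1)\beta$ on $K$.
\end{proof}

Admissibility will be used through the closed real cone
\[
 \cB(W)=\{h\in W:\ \Re h\text{ has at most $n-1$ critical values}\},
\]
which contains $0$.

\begin{proposition}\label{P:real}
Let $W$ be admissible.
\begin{itemize}
\item[(i)] Every compact subset of $\cB(W)$ has property {\rm(P)}.
\item[(ii)] There is a nonzero polynomial $J$ on $W$ with the following property. If $J(h)\ne0$, then $h$ has pole order $n$ and has $m+n-1$ simple critical points with distinct critical values. Moreover, every nonzero $\xi\in W$ takes at least $n$ distinct values on these points.
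\end{itemize}
\end{proposition}

\begin{proof}
Let $Y\subset W$ be an irreducible algebraic subvariety of positive dimension. On a smooth dense Zariski open set $Y^\circ\subset Y\setminus\{0\}$, the number $k\ge n$ of critical values is constant, and these values are branches $v_1,\dots,v_k$ of an algebraic function. For a partition $\alpha$ of $\{1,\dots,k\}$ into $n-1$ blocks, let $\Psi_\alpha$ be the map whose components are the differences $v_i-v_j$ with $i,j$ in the same block.

The fibers of $\Psi_\alpha$ are discrete. Otherwise there is an algebraic curve in $Y^\circ$ along which the critical values fall into $n-1$ groups of bounded diameter. Let $h$ tend to infinity on this curve. A limit point of $h/\|h\|$ is then a nonzero element of $W$ with at most $n-1$ critical values, contrary to admissibility. After shrinking $Y^\circ$ we may therefore assume that all $\Psi_\alpha$ are immersions.

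Locally, $\cB(W)\cap Y^\circ$ is the union of the sets $\{\Re\Psi_\alpha=0\}$. Extend $\Psi_\alpha$ holomorphically to a neighborhood in $W$, and let $G=0$ be local equations of $Y^\circ$ with independent differentials. Then $\{\Re\Psi_\alpha=0\}\cap Y^\circ$ is the zero set of the strictly plurisubharmonic function $|\Re\Psi_\alpha|^2+|G|^2$. Proposition \ref{P:union} and induction on $\dim Y$ now show that compact subsets of $\cB(W)\cap Y$ have property (P). This proves (i).

For (ii), take $Y=W$ and a nonzero polynomial $J$ vanishing on $W\setminus W^\circ$. The rank of $\Psi_\alpha$ is at most $k-n+1$, so $k\ge m+n-1$. A function with pole order $d\le n$ has $m+d-1$ critical points, counted with multiplicity. This gives the first assertion. If $a_e$ is the critical point with value $v_e$, then $dv_e(\xi)=\xi(a_e)$. So the second assertion expresses the injectivity of all the $d\Psi_\alpha$.
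\end{proof}

Finally, we recall the saddle point method. Let $h_*$ have pole order $n$ and simple critical points $a_e$, $0\le e\le m+n-2$, with distinct critical values. Choose $\Lambda\ge5$ so that $H=\{\Re w\le-\Lambda\}$ contains no critical value, and join the critical values to $\partial H$ by disjoint parallel segments. Let $\Gamma_e$ be the oriented arc through $a_e$ which covers the $e$-th segment twice.

The set $h_*^{-1}(H)$ consists of $n$ half-planes, and $R$ deformation retracts onto its union with the $\Gamma_e$. So every cycle $\gamma$ is homologous to $\sum_e A_e(\gamma)\Gamma_e$ plus a chain in $h_*^{-1}(H)$, with integers $A_e(\gamma)$ depending linearly on the class of $\gamma$.

Let $\omega$ be a nowhere vanishing holomorphic 1-form on $R$. For $h\in L(n)$ near $h_*$, for $\xi$ in a bounded subset of $L(n)$, and for $T\to+\infty$, we have uniformly
\begin{align}
 \int_\gamma e^{Th+\xi}\omega&=\sum_eA_e(\gamma)\,I_e(Th+\xi)+O(e^{-4T}),\label{eq:thimble}\\
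 I_e(Th+\xi)&:=\int_{\Gamma_e}e^{Th+\xi}\omega
 =T^{-1/2}e^{Tv_e(h)}\bigl(\kappa_e(h)\,e^{\xi(a_e(h))}+O(T^{-1})\bigr).\label{eq:saddle}
\end{align}
Here $a_e(h)$ and $v_e(h)$ are the critical points and values of $h$, and $\kappa_e$ is holomorphic and nonvanishing. These estimates are also locally uniform when $(X,x_0,\omega)$ varies holomorphically.

\section{Proof of Theorem \ref{T1}}

Fix a basis $\gamma_1,\dots,\gamma_m$ of $H_1(R;\Z)$. The main point is the following statement.

\begin{theorem}\label{T2}
Let $n\ge3g$, let $W\subset L(n)$ be admissible, and let $\omega$ be any nowhere vanishing holomorphic 1-form on $R$. Then the period map
\[
 P\colon W\to\C^m,\qquad P(h)=\Bigl(\int_{\gamma_i}e^h\omega\Bigr)_{1\le i\le m},
\]
has an isolated zero whose pole order at $x_0$ is exactly $n$.
\end{theorem}

We first produce many large solutions on one particular surface. A Harnack type inequality then carries them, as approximate solutions, along a disc in $\cG$ to the given surface. The idea of locating the large zeros of an exponential system by its tropical limit, here $\cB(W)$, comes from the work of Kazarnovskii \cite{Kaz}, Zilber \cite{Zilber} and Gallinaro \cite{Gal} on exponential sums.

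\subsection*{Step 1: a family of surfaces}
Take $m+n-1$ points $v_e\in\C$ with increasing imaginary parts, with $v_0,\dots,v_m$ on the imaginary axis. Join them by horizontal segments to a half-plane $H$ as above. Assign to $v_0,\dots,v_m$ the transposition $(1\,2)$, and to the other $n-2$ points the transpositions $(2\,3),\dots,(n-1\ n)$. Since $m+1$ is odd, their product is an $n$-cycle. So they define a covering of the sphere of genus $g$ with a single point over $\infty$, that is, a point of $\cL$.

Moving the $v_e$ in a small polydisc gives an injective holomorphic map into $\cL$, which has the same dimension. Hence the $v_e$ are coordinates on an open subset of $\cL$. There, the arcs $\Gamma_0,\dots,\Gamma_m$ all join the first half-plane to the second. The differences $\Gamma_i-\Gamma_0$, $1\le i\le m$, closed up in these half-planes, form a homology basis. Put
\[
 \Psi=(v_1-v_0,\dots,v_m-v_0).
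\]

Consider the connected manifold of quadruples $(X',x',W',h')$ such that $(X',x',h')$ lies in this polydisc and $W'\ni h'$ is an $m$-dimensional subspace of $L(n)$. By Propositions \ref{P:adm} and \ref{P:real}(ii), outside a proper analytic subset, $W'$ is admissible and $\Psi|_{W'}$ is locally biholomorphic at $h'$. The components of $\Psi$ are part of a coordinate system on this manifold, so the set $\{\Re\Psi=0\}$ lies in no proper analytic subset. We may therefore fix a quadruple with both properties and with $\Re\Psi(h')=0$.

Any two points of a connected complex manifold lie on a holomorphic disc, as one sees by complexifying a real analytic arc. By Proposition \ref{P:adm} there is thus a holomorphic family of admissible triples $(X_t,x_t,W_t)$, over a disc containing the closure of $\Delta=\{|t|<1\}$, which equals $(X,x_0,W)$ at $t=0$ and $(X',x',W')$ at some $t'\in\Delta$.

The total space of the punctured surfaces $R_t$ is Stein and has the homotopy type of $R$. Its relative cotangent bundle is therefore trivial, and every nowhere vanishing holomorphic function on $R$ extends to one on the total space. So $\omega$ extends to a holomorphic family $\omega_t$ of nowhere vanishing 1-forms. Let $P(t,h)$ be the corresponding period map.

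Shrink the larger disc slightly. Using a smooth trivialization, choose compact sets $K_t\subset R_t$ which contain the basis cycles and are complements of discs around $x_t$. Identify $W_t$ with $\C^m$ by a holomorphic frame, scaled so that $\sup_{K_t}|h|\le\|h\|$. Then
\begin{equation}\label{eq:type}
 |P(t,h)|\le Ce^{\|h\|},
\end{equation}
and, since a loop around the puncture is null-homologous,
\begin{equation}\label{eq:low}
 \text{if $\|h\|\le2$, every cycle in $\{\Re h<-2\}$ is null-homologous in $R_t$.}
\end{equation}

\subsection*{Step 2: many solutions near $t'$}
We claim that there are a neighborhood $V\subset\Delta$ of $t'$ and a number $c_0>0$ with the following property. \emph{If $t\in V$, $T$ is large and $|c|\le e^{-3T}$, then the equation $P(t,Th)=c$ has at least $c_0T^m$ isolated solutions with $\|h\|<1$.}

Multiplying $h'$ by a small positive number, we may assume that $\|h'\|<1$ and that its critical values lie in the unit disc. For $t$ near $t'$, the map $\Psi$ sends a small neighborhood $U$ of $h'$ in $W_t$ biholomorphically onto a set containing a fixed ball centered at the purely imaginary point $\Psi(h')$. We use $\zeta=T\Psi(h)$ as a coordinate on $U$.

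By \eqref{eq:thimble}, after a fixed change of homology basis our equation reads $I_i-I_0=O(e^{-3T})$, $1\le i\le m$. Divide by $I_0$, and let $e^{\sigma_i}$ be the value of $\kappa_0/\kappa_i$ at $(t',h')$. By \eqref{eq:saddle}, where $|\zeta-\sigma|$ has bounded real part the equation becomes
\[
 e^{\zeta_i-\sigma_i}-1+\epsilon_i(\zeta)=0,\qquad 1\le i\le m.
\]
The $\epsilon_i$ are holomorphic, and as small as we please if $U,V$ are small and $T$ is large. By Rouch\'e's theorem there is an isolated solution in each unit polydisc which is centered at a point of $\sigma+2\pi i\Z^m$ and is contained in $T\Psi(U)$. These polydiscs are disjoint, and there are at least $c_0T^m$ of them.

\subsection*{Step 3: where approximate solutions lie}
\emph{Suppose that $(t_j,h_j)\to(t,h)$ with $|t|\le1$ and $\|h\|\le2$, that $T_j\to\infty$, and that $|P(t_j,T_jh_j)|\le e^{-3T_j}$. Then $h\in\cB(W_t)$.}

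Assume the contrary, so that $h$ is nonconstant and $u=\Re h$ has at least $n$ critical values. Each component of $\{u<s\}$ is mapped by $h$ properly onto a half-plane. The number of components is therefore nonincreasing in $s$ and lies between $1$ and $n$. So there is a critical value $s$ of $u$ at which it does not drop.

Let $a$ be a critical point with $u(a)=s$. Choose a coordinate $w$ with $h=h(a)+w^k$ on $\{|w|<2r_0\}$, where $k\ge2$. The $k$ points $y_1,\dots,y_k$ at which $w^k=-r_0^k$ lie in one component of $\{u<s\}$, since otherwise two components would merge at $a$. Join $y_1$ to each $y_i$ by an arc $\tau_i$ in $\{u<s\}$. Choose $r\in(0,r_0)$ such that $r^k<1/2$ and $u<s-r^k$ on all these arcs. Close $\tau_i$ to a loop $\ell_i$ by two radii through $a$.

Transport the coordinate $w$ and these curves to the neighboring surfaces. The integral of $e^{T_jh_j}\omega_{t_j}$ over $\ell_i$ is $O(e^{-3T_j})$, and by \eqref{eq:low} it vanishes if $s<-2$. In both cases it is $o(e^{T_j(s-r^k)})$.

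On the annulus $\{r/2<|w|<3r_0/2\}$ we can write $h_j=h(a)+w_j^k$ with $w_j\to w$. Let $F_j$ be the primitive of $e^{T_jh_j}\omega_{t_j}$ on $\{|w|<2r_0\}$ which vanishes at $y_1$. Any point $x$ of the curve $C_j=\{|w_j|=r\}$ is reached from $y_1$ by a path with three parts:
\begin{itemize}
\item a slight perturbation of some $\tau_i$;
\item a radial segment on which $w_j^k<0$;
\item an arc of $C_j$ on which $\Re h_j$ increases.
\end{itemize}
Along this path $\Re h_j\le\Re h_j(x)$, and the integral of $|e^{T_j(h_j-h_j(x))}\omega_{t_j}|$ is $O(T_j^{-1/2})$, uniformly in $x$. The integral of $e^{T_jh_j}\omega_{t_j}$ along the path differs from $F_j(x)$ by its period over $\ell_i$. Since $\Re h_j(x)\ge s-r^k$, the holomorphic functions $G_j=F_je^{-T_jh_j}$ tend to zero uniformly on $C_j$. Hence they tend to zero inside $C_j$, and $dG_j\to0$ uniformly near $a$. On the other hand,
\[
 dG_j+T_jG_j\,dh_j=\omega_{t_j},
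\]
and $h_j$ has a critical point tending to $a$. It follows that $\omega_t$ vanishes at $a$, a contradiction.

\subsection*{Step 4: a Harnack inequality}
Let $\varphi$ be a smooth plurisubharmonic function on $\C^m$ which equals $\log|c|$ for $|c|\ge1$. Then $(dd^c\varphi)^m$ is a probability measure on the closed unit ball. For $T\ge1$ put
\[
 \Phi_T(t,h)=T^{-1}\varphi\bigl(e^{3T}P(t,Th)\bigr),\qquad \Omega_T=(dd^c\Phi_T)^m .
\]
The form $\Omega_T$ is smooth, closed and positive, and is supported where $|P(t,Th)|\le e^{-3T}$. Write $\Omega_{T,t}$ for its restriction to $\{t\}\times\C^m$, and put $\beta_t=dd^c|t|^2$ and $\beta_h=dd^c\|h\|^2$.

Apply Step 2 with $2^{-l}T$ in place of $T$. The area formula shows that, for each integer $l\ge0$ and all large $T$,
\begin{equation}\label{eq:mass}
 \int_{\|h\|\le2^{-l}}\Omega_{T,t}\ge c_0\,2^{-ml},\qquad t\in V.
\end{equation}

By \eqref{eq:type}, the $\Phi_T$ are locally bounded uniformly in $T$. We use the Chern--Levine--Nirenberg inequality \cite[Chap.~III, \S3]{Dem} in the following form. If $\Phi$ and $v\not\equiv-\infty$ are plurisubharmonic on a domain, then the mass of $|v|(dd^c\Phi)^m$ on a compact subset is at most $C\sup|\Phi|^m$, with $C$ independent of $\Phi$. With $J$ the polynomial of Proposition \ref{P:real}(ii) for $W=W_0$, we obtain
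\begin{equation}\label{eq:CLN}
 \int_{|t|\le1,\,\|h\|\le2}\log\frac1{|t|}\,(\beta_t+\beta_h)\wedge\Omega_T\le C,
 \qquad
 \int_{\|h\|\le2}\bigl|\log|J|\bigr|\,\Omega_{T,0}\le C,
\end{equation}
with $C$ independent of $T$.

We now construct a test function. The set
\[
 \cK=\{(t,h):|t|\le1,\ \|h\|\le2,\ h\in\cB(W_t)\}
\]
is compact. Fix a smooth function $0\le\chi(h)\le1$ which equals $1$ for $\|h\|\le1$ and is supported in $\{\|h\|<2\}$. Let $dd^c_h$ denote the operator $dd^c$ in the variable $h$ alone. By \eqref{eq:cut} there is $C_0>0$, depending only on $\chi$, such that for any $N>0$ and any smooth $0\le\lambda(t,h)\le1$, the function
\[
 \vartheta=\chi^2(3-e^{\lambda})\ge0
\]
satisfies $dd^c_h\vartheta\le(C_0-1-N\chi^2)\beta_h$ wherever $dd_h^c\lambda\ge N\beta_h$.

Put $M=2^{m+1}$ and $N=4MC_0$. By Proposition \ref{P:real}(i) and a partition of unity in $t$, we can choose $\lambda$ with $dd^c_h\lambda\ge N\beta_h$ on $\cK$. Estimating the mixed terms by the Cauchy--Schwarz inequality, we find $N'>0$ such that
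\begin{equation}\label{eq:theta}
 dd^c\vartheta\le C_0(1-4M\chi^2)\beta_h+N'\beta_t
 \quad\text{in a neighborhood of }\cK.
\end{equation}
Note that $\vartheta\ge1/4$ for $\|h\|\le1$.

For an integer $l$, to be fixed below, set
\[
 \Theta(t,h)=\sum_{k=0}^lM^k\,\vartheta(t,2^kh).
\]
Let $\one_k$ be the characteristic function of $\{\|h\|\le2^{-k}\}$. Let $(t,h)$ be in the support of $\Omega_T$, with $|t|\le1$. By Step 3, and because the sets $\cB(W_t)$ are cones, for large $T$ the estimate \eqref{eq:theta} applies at each of the points $(t,2^kh)$, $k\le l$, for which $\|2^kh\|\le2$. Hence at $(t,h)$ we have
\begin{align*}
 dd^c\Theta&\le C_0\sum_{k=0}^l(4M)^k(\one_{k-1}-4M\one_k)\,\beta_h
   +N'\sum_{k=0}^lM^k\one_{k-1}\,\beta_t\\
 &\le\one_{-1}(C_0\beta_h+N'\beta_t)+4MN'\,\Theta\,\beta_t .
\end{align*}
Here the first sum telescopes, and in the second we used $\one_{k-1}\le4\vartheta(t,2^{k-1}h)$ for $k\ge1$. The constants in the last line do not depend on $l$.

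Consider the smooth nonnegative function
\[
 \nu_T(t)=\int_{\C^m}\Theta(t,\cdot)\,\Omega_{T,t}.
\]
Let $\pi_*$ denote integration over the fibers $\C^m$. Since $\Omega_T$ is closed and positive,
\begin{equation}\label{eq:super}
 dd^c\nu_T=\pi_*(dd^c\Theta\wedge\Omega_T)
 \le4MN'\nu_T\,\beta_t+\pi_*\bigl(\one_{-1}(C_0\beta_h+N'\beta_t)\wedge\Omega_T\bigr).
\end{equation}
Let $\psi$ be the Green function on $\Delta$ determined by
\[
 dd^c\psi=(4MN'+1)\,\psi\,\beta_t-\delta_0,\qquad \psi|_{\partial\Delta}=0.
\]
It satisfies $0<\psi\le\log(1/|t|)$. As $\nu_T\ge0$, the boundary term in Green's formula is nonnegative, and so
\[
 \int_\Delta\psi\,dd^c\nu_T\ge(4MN'+1)\int_\Delta\psi\,\nu_T\,\beta_t-\nu_T(0).
\]
Combining this with \eqref{eq:super} and the first bound in \eqref{eq:CLN}, we obtain for all large $T$
\begin{equation}\label{eq:Harnack}
 \int_\Delta\psi\,\nu_T\,\beta_t\le\nu_T(0)+C_1,
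\end{equation}
where $C_1$ is independent of $l$ and $T$.

By \eqref{eq:mass}, on $V$ we have $\nu_T\ge\frac14M^lc_02^{-ml}=2^{l-2}c_0$ for large $T$. Fix $l$ so large that $2^{l-2}c_0\int_V\psi\beta_t\ge C_1+1$. Then \eqref{eq:Harnack} gives $\nu_T(0)\ge1$ for all large $T$. So the mass of $\Omega_{T,0}$ on $\{\|h\|\le2\}$ stays above a positive constant.

By the second bound in \eqref{eq:CLN}, if $\eta>0$ is small enough, this mass cannot all lie in $\{|J|<\eta\}$. We thus obtain $T_j\to\infty$ and $h_j\to h_*$ in $W$ such that
\begin{equation}\label{eq:approx}
 \|h_*\|\le2,\qquad J(h_*)\ne0,\qquad |P(T_jh_j)|\le e^{-3T_j}.
\end{equation}
From here on $t=0$.

\subsection*{Step 5: an exact solution}
By Proposition \ref{P:real}(ii), the formulas \eqref{eq:thimble} and \eqref{eq:saddle} apply near $h_*$. Let $a_e$ be the critical points of $h_*$, let $A$ be the $m\times(m+n-1)$ matrix $(A_e(\gamma_i))$, and let $D_j$ be the diagonal matrix with entries $I_e(T_jh_j)$.

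The columns of $A$ with $\Re h_*(a_e)\ge-2$ already have rank $m$. Indeed, an integral cycle whose coefficients $A_e$ vanish for all these $e$ is homologous to a cycle in $\{\Re h_*<-2\}$, and is null-homologous by \eqref{eq:low}. By \eqref{eq:saddle}, the smallest singular value of $AD_j$ is therefore at least $e^{-5T_j/2}$ for large $j$. So there are invertible matrices $B_j$ with $\|B_j\|\le e^{5T_j/2}$ such that $B_jAD_j$ has orthonormal rows. Passing to a subsequence, $B_jAD_j$ converges to a matrix $A_*$ of rank $m$. By \eqref{eq:thimble} and \eqref{eq:saddle},
\[
 Q_j(\xi):=B_jP(T_jh_j+\xi)\ \longrightarrow\ Q(\xi):=A_*\bigl(e^{\xi(a_e)}\bigr)_e
\]
locally uniformly in $\xi\in W$. By \eqref{eq:approx}, $Q(0)=0$.

We show that this zero is isolated. The kernel of $A_*$ has dimension $n-1$, so any $n$ of the coordinate functions satisfy a nontrivial linear relation on it. In such a relation between nonzero numbers, the two largest terms have comparable moduli. Hence there is a constant $C$ such that, whenever $Q(\xi)=0$, among any $n$ of the numbers $\Re\xi(a_e)$ two differ by at most $C$. It follows that, as $r\to\infty$, the bounded parts of $r^{-1}Q^{-1}(0)$ accumulate only on
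\[
 \cB'=\{\xi\in W:\ \Re\xi\text{ takes at most $n-1$ values on the points }a_e\}.
\]
By Proposition \ref{P:real}(ii), $\cB'$ is a finite union of real linear subspaces which contain no complex line. Its intersection with the closed unit ball thus has property (P). Choose $0\le\lambda\le1$ such that $\lambda-2\|\xi\|^2$ is plurisubharmonic near this intersection.

Suppose that $Q^{-1}(0)$ has an irreducible component $Y\ni0$ of positive dimension. For large $r$, the function $\lambda-2\|\xi\|^2$ is plurisubharmonic on the part of $r^{-1}Y$ in the unit ball. It is nonnegative at $0$ and at most $-1$ on the unit sphere. This contradicts the maximum principle.

So $0$ is an isolated zero of $Q$. By Rouch\'e's theorem, for large $j$ the map $Q_j$ has an isolated zero $\xi_j$ near $0$. Then $T_jh_j+\xi_j$ is an isolated zero of $P$. It has pole order $n$, because $h_j+\xi_j/T_j\to h_*$. Theorem \ref{T2} is proved. \qed

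\subsection*{Conclusion of the proof}
Let $n_0=6g-1$ in case (a), and $n_0=3g$ in case (b). The space $L(n_0)$ contains an admissible subspace $W$, by Proposition \ref{P:all} in the first case and by $(*)$ in the second. Apply Theorem \ref{T2} to the form $\omega$ of Proposition \ref{P:form}. The resulting form $e^h\omega$ is exact and has no zeros. Since $2g-1<n_0$, its primitive is a noncritical function of order exactly $n_0$.

For $n>n_0$, choose $\phi\in L(n)$ with pole order $n$. The isolated zero of $P$ in $W$ persists when $\omega$ is replaced by $e^{\epsilon\phi}\omega$ with $\epsilon\ne0$ small. This gives a noncritical function of order $n$. The last assertion of (b) follows from Proposition \ref{P:adm} with $n=3g$.

It remains to prove (c). On a torus, every nonconstant function in $L(2)$ has three critical values. A function with pole order $3$ and at most two critical values is totally ramified over both of them. So $(*)$ can fail only on the hexagonal torus, where we may take $x_0=0$ and $\wp'^2=4\wp^3-g_3$ with $g_3\ne0$.

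There $\wp'$ is invariant under multiplication by $\rho=e^{2\pi i/3}$, and there is a homology basis of the form $\gamma,\rho\gamma$. Hence $e^{a\wp'}dz$ is exact as soon as $p(a)=\int_\gamma e^{a\wp'}dz$ vanishes. The entire function $p$ is even and of exponential type, and $p(0)\ne0$. Integration by parts with $\wp''=6\wp^2$ gives $p''(0)=-\frac35g_3\,p(0)\ne0$. By Hadamard's theorem, an even function of exponential type without zeros is constant. So $p$ has a zero $a\ne0$, and the primitive of $e^{a\wp'}dz$ has order $3$. \qed

\section{Concluding remarks}\label{S:end}

Forstneri\v c and Ohsawa \cite[Theorem 4.1]{FO} also represent every cohomology class by a nowhere vanishing form of finite order. The bounds above hold for that result too.

\begin{theorem}
Every class in $H^1(X;\C)$ is represented on $R$ by a nowhere vanishing holomorphic 1-form of order $6g-1$. If $(*)$ holds, it is also represented by such a form of order $3g$.
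\end{theorem}

\begin{proof}
The period map of Theorem \ref{T2} is open at its isolated zero, and nearby elements of $W$ have the same pole order. So all sufficiently small classes are represented by forms of the required order. Multiplying by constants gives all classes.
\end{proof}

Let $N(g)$ be the least integer such that every once-punctured compact Riemann surface of genus $g$ carries a noncritical function of order at most $N(g)$. We have shown that $N(g)$ is finite, that $N(1)=3$, and that
\[
 3g\le N(g)\le6g-1 .
\]
Condition $(*)$ does fail for some pairs in every genus. For example, if $x_0$ is a Weierstrass point, then $L(g)$ contains a nonconstant function, and it has at most $3g-1$ critical values. When $(*)$ fails, the cone $\cB(W)$ may contain complex curves, and the test function of Step 4 is then unavailable. The hexagonal torus shows that the order $3g$ can nevertheless be attained without $(*)$.

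\begin{problem}
Is $N(g)=3g$ for all $g\ge2$?
\end{problem}

The question raised in \cite{FO}, whether affine algebraic manifolds of higher dimension carry noncritical functions of finite order, is not addressed by our method.

\end{document}
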